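\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,ytableau,fullpage}
\usepackage[T1]{fontenc}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\wt}{\operatorname{wt}}
\newcommand{\ch}{\operatorname{ch}}
\newcommand{\GL}{\operatorname{GL}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\z}{\mathbf{z}}

\begin{document}
\title{Colored ice, root strings and Demazure atoms}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Brubaker, Buciumas, Bump and Gustafsson proved that the states of a colored
five-vertex model form a crystal Demazure atom, and that its partition function
is the corresponding polynomial atom. We give a short proof of both statements.
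It rests on one computation with the braid relation, which shows how the colors
on the boundary vary along a root string. It needs no Yang-Baxter equation,
infinite crystal, auxiliary model or Demazure character formula. The two
associated algorithms for Lascoux-Sch\"utzenberger keys also follow.
\end{abstract}

\maketitle

\section{Introduction}

Many polynomials of representation theory are partition functions of lattice
models. Schur polynomials arise from a five-vertex model, a limit of the
six-vertex models of~\cite{HK,BBF}, whose states correspond to semistandard
tableaux. Borodin and Wheeler~\cite{BW} showed that coloring the paths of a
vertex model can split a symmetric partition function into nonsymmetric pieces
indexed by permutations.

Brubaker, Buciumas, Bump and Gustafsson~\cite{BBBG} applied this idea to the
five-vertex model. They found that the pieces are the \emph{Demazure atoms} of
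Lascoux and Sch\"utzenberger~\cite{LS}, so named by Mason~\cite{Mason}. This
holds at two levels. The partition functions are polynomial Demazure atoms, and
the states themselves correspond to the atoms into which the Demazure crystals
of Littelmann~\cite{LitYT} and Kashiwara~\cite{Kas} divide the crystal
$\B_\lambda$ of tableaux. These results, Theorems~4.4, 5.5 and~6.1
of~\cite{BBBG}, are collected in Theorem~\ref{thm:main} below.

The original proof has three stages. A Yang-Baxter equation, checked by computer,
evaluates the partition functions. One inclusion between subsets of the crystal
is then proved in $\B_\infty$, using Kashiwara's $\star$-involution. Finally the
refined Demazure character formula shows that the two subsets have the same size.

Yang~\cite{Yang} gave a second proof of the crystal statement, which avoids
$\B_\infty$ and the $\star$-involution. It goes through another lattice model,
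the closed model of Buciumas and Scrimshaw~\cite{BuSc}. Kashiwara operators are
constructed on closed states, and the two models are compared by recoloring
procedures and the known partition function identities. In polyhedral language,
Fujita~\cite{Fujita} described Demazure crystals as unions of Kogan faces, using
the Kashiwara embedding of $\B_\infty$, ladder moves and mitosis; see~\cite{KST}
for the corresponding character formula. Up to conventions and the subword
property of the Bruhat order, this is another form of
Theorem~\ref{thm:main}~(i). The effect of the Sch\"utzenberger involution on
colored states is studied in~\cite{GW}.

In this paper we prove all of Theorem~\ref{thm:main} from one statement about
root strings, Proposition~\ref{prop:string}, whose proof takes less than a page.
The only background used for the theorem is the signature rule for tableaux, the
basic properties of the Sch\"utzenberger involution, and elementary facts about
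the symmetric group. The theorem is not new; the contribution is the proof.

\subsection{Lascoux-Sch\"utzenberger keys}\label{sub:keys}
Fix a partition $\lambda=(\lambda_1,\dots,\lambda_r)$, with zero parts allowed.
Let $\B_\lambda$ be the set of semistandard tableaux of shape $\lambda$ with
entries in $\{1,\dots,r\}$. Let $W$ be the symmetric group on $r$ letters, with
simple reflections $s_i$ and longest element $w_0$. The \emph{key tableaux} are
the elements of $\B_\lambda$ with weight in $W\lambda$, and there is one for each
such weight. Every nonempty atom contains exactly one of them, which is the
\emph{right key} of all tableaux in that atom. For other ways of computing it,
see~\cite{LS,Mason,Willis,KRV}.

The algorithms of~\cite{BBBG} are conveniently written in the $0$-Hecke monoid.
Its generators $S_1,\dots,S_{r-1}$ satisfy $S_i^2=S_i$ and the braid relations.
Its elements are the products $S_w$ along reduced words of the $w\in W$, and we
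write $\{S_w\}=w$. For a condition $P$, let $S_i^{[P]}$ be $S_i$ if $P$ holds and
$1$ otherwise.

For $T\in\B_\lambda$ let $\lambda^{(n)}=(\lambda^{(n)}_1,\dots,\lambda^{(n)}_n)$
be the shape occupied by the entries $\leqslant n$. These are the rows of the
Gelfand-Tsetlin pattern of $T$. Define the \emph{gaps}
\[
g_{n,j}=\lambda^{(n)}_j-\lambda^{(n+1)}_{j+1}\geqslant0
\qquad(1\leqslant j\leqslant n\leqslant r-1),
\]
and put
\begin{equation}\label{eq:H}
H(T)=R_1R_2\cdots R_{r-1},\qquad
R_n=S_n^{[g_{n,n}=0]}\cdots S_2^{[g_{n,2}=0]}S_1^{[g_{n,1}=0]}.
\end{equation}
In Section~\ref{sec:crystals} we recall a map $\omega:\B_\lambda\to W$. The right
key of $T$ will turn out to have weight $w_0\omega(T)\lambda$. If $T'$ denotes
the Sch\"utzenberger involute of $T$, the two algorithms are the formulas
\begin{align}
\omega(T')&=\{H(T)\},\label{eq:alg1}\\
\omega(T)&=\Bigl\{\,\prod_{n=1}^{r-1}\prod_{j=1}^{n}
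S_{r-n+j-1}^{[\lambda^{(n)}_j=\lambda^{(n+1)}_j]}\Bigr\}.\label{eq:alg2}
\end{align}
Indices under a product sign increase from left to right.

For example, take $r=4$, $\lambda=(3,2,1,0)$ and
\begin{equation}\label{eq:example}
T=\ytableaushort{133,24,3}\;,\qquad
\text{with pattern}\quad
\left\{\begin{array}{ccccccc}
3&&2&&1&&0\\&3&&1&&1\\&&1&&1\\&&&1
\end{array}\right\}.
\end{equation}
Then $H(T)=S_1\cdot S_2S_1\cdot S_2=S_1S_2S_1$, so the right key of $T'$ has
weight $(0,3,2,1)$. The product in \eqref{eq:alg2} is
$S_3\cdot S_3\cdot S_1S_3=S_1S_3$, so the right key of $T$ has weight
$(1,0,3,2)$.

\subsection{A sketch of the proofs}
The element $H(T)$ records the order in which the colors leave the lattice
(Section~\ref{sec:ice}). The operator $f_n$ moves one unit from a gap to a
neighboring gap, so it deletes at most one letter from \eqref{eq:H} and inserts
at most one. In Section~\ref{sec:strings} we slide each such letter along the
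word by the braid relation. The signature rule forces it to be absorbed, with one
exception: at the last step of a root string the inserted letter may emerge on
the left as $S_n$. The same slide shows that $S_nH(T)=H(T)$ when $f_nT=0$. In
Section~\ref{sec:proof} these facts give the recursions for Demazure crystals and
for polynomial atoms. Sections~\ref{sec:binf} and~\ref{sec:algo} deduce the
results of~\cite{BBBG} on $\B_\infty$ and on keys.

Several ingredients have precedents. Lemma~7.5 of~\cite{BBBG} also moves a
generator through a Hecke product by braid relations, but it works in $\B_\infty$
and yields only one inclusion. The slide is essentially the chute move of
Bergeron and Billey~\cite{BeBi}; see~\cite{GMS,MPPS} for related crystal
structures. Yang~\cite{Yang} likewise works in $\B_\lambda$ and treats the end of
a root string separately, by recoloring closed states. The deduction in
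Section~\ref{sec:proof} follows Littelmann's treatment of the initial direction
of a path~\cite{LitLR}. What shortens the proof is that the behavior of $H$ on a
whole root string, including its end, can be read directly from the gaps. No
counting argument is then needed.

\section{Demazure operators}\label{sec:do}

The group $W$ acts on $r$-tuples by $(w\mathbf{c})_i=c_{w^{-1}(i)}$. We use the
following facts about the Bruhat order (see~\cite[Chapter~2]{BjBr}).
Multiplication by $w_0$ on either side reverses the order, and
$w_0s_i=s_{r-i}w_0$. If $s_iw>w$, the lifting property says that
\begin{equation}\label{eq:lift}
y\leqslant s_iw\quad\iff\quad\min(y,s_iy)\leqslant w.
\end{equation}
In the $0$-Hecke monoid we have
\begin{equation}\label{eq:hecke}
S_jS_w=S_{\max(w,s_jw)}.
\end{equation}
If $c_1>\dots>c_r$, then $\max(w,s_jw)\mathbf{c}$ is obtained from $w\mathbf{c}$
by putting the entries in positions $j$ and $j+1$ in increasing order. Thus $S_j$
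acts on rearrangements of $\mathbf{c}$ by sorting these two positions.

Let $\z=(z_1,\dots,z_r)$, $\rho=(r-1,\dots,1,0)$ and $\z^{\alpha_i}=z_i/z_{i+1}$.
The Demazure operators are
\[
\partial_if(\z)=\frac{f(\z)-\z^{-\alpha_i}f(s_i\z)}{1-\z^{-\alpha_i}},
\qquad\partial_i^\circ=\partial_i-1.
\]
The operator $\partial_i$ fixes every $s_i$-invariant function, and
\begin{equation}\label{eq:monomial}
\partial_i\z^\mu=\z^\mu+\z^{\mu-\alpha_i}+\dots+\z^{s_i\mu}
\qquad\text{if }\mu_i\geqslant\mu_{i+1}.
\end{equation}
For any $\mu$, the exponents occurring in $\partial_i^\circ\z^\mu$ lie on the
segment from $\mu$ to $s_i\mu$. Composing along a reduced word for $w$ defines
$\partial_w$ and $\partial_w^\circ$. The \emph{polynomial Demazure atoms} are the
$\partial_w^\circ\z^\lambda$.

\section{Colored ice models for $\GL(r)$}\label{sec:ice}

We recall the model of~\cite{BBBG}. The grid has rows $1,\dots,r$, numbered from
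the top, and columns $0,\dots,N$, numbered from the right, where
$N\geqslant\lambda_1+r-1$. Each edge carries either the spin $+$ or one of the
colors $c_1>\dots>c_r$. The configurations allowed at a vertex in row $i$ are as
follows, where $c$ and $d$ are colors.
\[
\begin{array}{c|cccc|c}
&\text{left}&\text{top}&\text{right}&\text{bottom}&\text{weight}\\\hline
\mathtt{a}_1&+&+&+&+&1\\
\mathtt{a}_2&c&d&\max(c,d)&\min(c,d)&z_i\\
\mathtt{b}_2&c&+&c&+&z_i\\
\mathtt{c}_1&c&+&+&c&z_i\\
\mathtt{c}_2&+&c&c&+&1
\end{array}
\]
In the system $\mathfrak{S}_{\z,\lambda,w}$ the top boundary has the color $c_j$
in column $\lambda_j+r-j$, the right boundary reads $w\mathbf{c}$ from top to
bottom, and all other boundary edges carry $+$. A \emph{state} is an allowed
filling of the interior edges, and its weight is the product of the weights of
its vertices. The \emph{partition function} $Z(\mathfrak{S}_{\z,\lambda,w})$ is
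the sum of the weights of the states.

The following dictionary is from~\cite{BBBG}. We prove it to keep the paper
self-contained.

\begin{proposition}\label{prop:states}
There is a bijection $\mathfrak{s}\mapsto\mathfrak{T}(\mathfrak{s})$ from
$\bigsqcup_{w}\mathfrak{S}_{\z,\lambda,w}$ to $\B_\lambda$. The state
corresponding to $T$ has weight $\z^{\rho+w_0\wt(T)}$, and it belongs to the
system with $w=w_0\{H(T)\}$.
\end{proposition}

\begin{proof}
At first we record only which edges are colored. Lines are conserved at each
vertex, and one line leaves each row on the right. So row $i=r-n$ has $n+1$
colored edges above it and $n$ below it, say in columns $A_1>\dots>A_{n+1}$ and
$B_1>\dots>B_n$. A line arriving from above must turn right if the row is empty
there, and otherwise it forces a line to leave downward. Scanning from the left,
we see that the row can be filled in if and only if $A_j>B_j\geqslant A_{j+1}$
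for all $j$, and then in only one way. On writing
\[
A_j=\lambda^{(n+1)}_j+n+1-j,\qquad B_j=\lambda^{(n)}_j+n-j,
\]
these become the Gelfand-Tsetlin inequalities. They define the tableau $T$.

A vertex has weight $z_i$ when its left edge is colored, that is, when its column
$m$ satisfies $A_j>m\geqslant B_j$ for some $j$, or $A_{n+1}>m$. The exponent of
$z_i$ is therefore $\sum A_j-\sum B_j=n+\wt(T)_{n+1}$, as claimed.

The colors now propagate from the top boundary in exactly one way. List the colors
above row $i$ from left to right, followed by the colors that have already left
the grid, from bottom to top. For $i=1$ this list is $\mathbf{c}$. Follow the row
from the left, updating the list, so that the color traveling toward column $B_j$
is in position $j$. Note that $B_j-A_{j+1}=g_{n,j}$. If $g_{n,j}>0$, this color
turns down, and the color in position $j+1$ travels on. If $g_{n,j}=0$, the two
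meet at an $\mathtt{a}_2$ vertex, where the smaller goes down and the larger
travels on; this is the action of $S_j$. Hence the row acts on the list by $R_n$.
The final list is $\{H(T)\}\mathbf{c}$, and it is the right boundary read upward,
namely $w_0w\mathbf{c}$.
\end{proof}

\section{Demazure crystals and atoms}\label{sec:crystals}

We give $\B=\B_\lambda$ its usual crystal structure~\cite{KN,BS}, with highest
weight element $v_\lambda$. It is described by the \emph{signature rule}. Read
the rows of $T$ from bottom to top, each from left to right, and score a prefix
of this word by its number of letters $n$ minus its number of letters $n+1$. The
maximum score is $\varphi_n(T)=\max\{k\mid f_n^kT\neq0\}$. If it is positive,
$f_n$ changes the last letter of the shortest prefix of maximum score from $n$ to
$n+1$. The rule for $e_n$ is the same, with suffixes in place of prefixes and
with $n$ and $n+1$ interchanged. The Sch\"utzenberger involution satisfies
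\begin{equation}\label{eq:schutz}
\wt(T')=w_0\wt(T),\qquad e_i(T')=(f_{r-i}T)'.
\end{equation}

An \emph{$i$-root string} is a maximal sequence $v_0,\dots,v_m$ in $\B$ with
$f_iv_k=v_{k+1}$. We call $v_0$ its \emph{head}. For $X\subseteq\B$ put
$\ch X=\sum_{v\in X}\z^{\wt(v)}$. The \emph{Demazure crystals} are defined by
$\B(1)=\{v_\lambda\}$ and
\begin{equation}\label{eq:demazure}
\B(s_iw)=\{v\in\B\mid e_i^kv\in\B(w)\text{ for some }k\geqslant0\}
\qquad\text{if }s_iw>w.
\end{equation}
The \emph{crystal Demazure atoms} are the sets
$\B(w)\setminus\bigcup_{y<w}\B(y)$.

The map $\omega$ is defined in~\cite{BBBG} by means of string patterns. Consider
the reduced word $\mathbf{i}=(1;\,2,1;\,\dots;\,r-1,\dots,2,1)$ for $w_0$. Given
$v\in\B$, run through its letters $i$ from left to right, each time applying
$e_{r-i}$ as often as possible. Let $b_{n,1},\dots,b_{n,n}$ be the successive
exponents obtained in the $n$-th block, and put $b_{n,n+1}=0$. The entry $b_{n,j}$
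is \emph{circled} if it equals $b_{n,j+1}$, and
\begin{equation}\label{eq:omega}
\omega(v)=\Bigl\{\,\prod_{n=1}^{r-1}
S_n^{[b_{n,n}=b_{n,n+1}]}\cdots S_2^{[b_{n,2}=b_{n,3}]}S_1^{[b_{n,1}=b_{n,2}]}
\Bigr\}.
\end{equation}
Let $W_\lambda$ be the stabilizer of $\lambda$. We can now state the theorem.

\begin{theorem}[Brubaker, Buciumas, Bump, Gustafsson]\label{thm:main}
For $w\in W$ let
\[\B^\circ(w)=\{v\in\B\mid w_0\omega(v)=w\}.\]
\begin{enumerate}
\item[(i)] We have $\B(w)=\bigsqcup_{y\leqslant w}\B^\circ(y)$. Thus the
$\B^\circ(w)$ are the crystal Demazure atoms.
\item[(ii)] The map $\mathfrak{s}\mapsto\mathfrak{T}(\mathfrak{s})'$ is a
bijection from $\mathfrak{S}_{\z,\lambda,w}$ to $\B^\circ(w)$, and
\[Z(\mathfrak{S}_{\z,\lambda,w})=\z^\rho\ch\B^\circ(w)
=\z^\rho\,\partial_w^\circ\z^\lambda.\]
\item[(iii)] If $w$ is the shortest element of $wW_\lambda$, then $\B^\circ(w)$
contains exactly one key tableau, whose weight is $w\lambda$. Otherwise
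$\B^\circ(w)$ is empty.
\end{enumerate}
\end{theorem}

The proof will be completed in Section~\ref{sec:proof}.

\begin{remark}
In~\cite[Theorem~5.5]{BBBG} the atoms are labeled by cosets. To recover that form,
attach to $w$ the set $\B^\circ(\bar w)$, where $\bar w$ is the shortest element
of $wW_\lambda$. By (iii), two such sets are equal when the cosets agree, and are
distinct and disjoint otherwise. Since $\bar y\leqslant y$, their union over
$y\leqslant w$ is still $\B(w)$. The statement in~\cite{BBBG} has ``longest''
where we have ``shortest''. This is a slip, since $w_0\omega(v_\lambda)=1$ for
every $\lambda$. It is $\omega(v)$ that is longest in its coset, in agreement
with~\cite[Proposition~6.2 and Corollary~6.3]{BBBG}.
\end{remark}

\section{Root strings and Gelfand-Tsetlin patterns}\label{sec:strings}

We first write the signature rule in terms of gaps. Fix $T\in\B$ and
$1\leqslant n\leqslant r-1$. Put
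\[
x_j=g_{n,j}\quad(1\leqslant j\leqslant n),\qquad
y_j=g_{n-1,j-1}\quad(2\leqslant j\leqslant n),\qquad y_1=1,\quad y_{n+1}=0,
\]
and define $h_1,\dots,h_{n+1}$ by
\begin{equation}\label{eq:h}
h_{n+1}=0,\qquad h_j-h_{j+1}=x_j-y_{j+1}.
\end{equation}
Let $p$ be the largest index at which $h_j$ attains its maximum.

\begin{lemma}\label{lem:rule}
We have $\varphi_n(T)=h_p$, so $f_nT=0$ if and only if $p=n+1$. If $p\leqslant n$,
then $f_n$ lowers $x_p$ by one, raises $y_p$ by one if $p>1$, and changes no
other gap.
\end{lemma}

\begin{proof}
With the convention $\lambda^{(m)}_{m+1}=0$ we have
\[
x_j-y_{j+1}=\bigl(\lambda^{(n)}_j-\lambda^{(n-1)}_j\bigr)
-\bigl(\lambda^{(n+1)}_{j+1}-\lambda^{(n)}_{j+1}\bigr).
\]
This is the number of letters $n$ in row $j$ minus the number of letters $n+1$ in
row $j+1$. So $h_j$ is the score of the prefix that ends with the entries
$\leqslant n$ of row $j$. The maximum score is attained at one of these prefixes.
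If it is positive, $f_n$ changes the last $n$ in row $p$, which lowers
$\lambda^{(n)}_p$ by one.
\end{proof}

The formula for string patterns in the next lemma is well known;
see~\cite{LitCones}.

\begin{lemma}\label{lem:omega}
The string pattern of $T'$ is $b_{n,j}=g_{n,j}+\dots+g_{n,n}$, where the gaps are
those of $T$. Consequently $\omega(T')=\{H(T)\}$.
\end{lemma}

\begin{proof}
By \eqref{eq:schutz}, the $b_{n,j}$ are the exponents obtained by applying the
operators $f_i$ to $T$ along $\mathbf{i}$, each as often as possible. Call
$(g_{m,1},\dots,g_{m,m})$ the $m$-th gap row, the $0$-th being empty. Suppose that
in some tableau gap row $m-1$ vanishes and gap row $m$ is $(u_1,\dots,u_m)$. By
Lemma~\ref{lem:rule}, $\varphi_m=u_1+\dots+u_m$. Since gaps are never negative,
$f_m^{\varphi_m}$ must lower every $u_j$ to zero. It therefore turns gap row $m-1$
into $(u_2,\dots,u_m)$, and it changes no other gap row.

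Assume inductively that after $n-1$ blocks the gap rows $1,\dots,n-1$ vanish and
the others are those of $T$. Apply the observation for $m=n,n-1,\dots,1$ in turn.
The exponents are the asserted sums, and afterwards the gap rows $1,\dots,n$
vanish, which completes the induction. Hence $b_{n,j}$ is circled exactly when
$g_{n,j}=0$, and \eqref{eq:omega} becomes \eqref{eq:H}.
\end{proof}

The next proposition is the main step.

\begin{proposition}\label{prop:string}
Let $T_0,\dots,T_m$ be an $n$-root string. Then
\[
H(T_0)=\dots=H(T_{m-1}),\qquad\text{and}\qquad
H(T_m)=S_nH(T_k)\quad(0\leqslant k\leqslant m).
\]
\end{proposition}

For example, the $3$-root string of the tableau \eqref{eq:example} is
\[
\ytableaushort{133,24,3}\quad\longrightarrow\quad
\ytableaushort{134,24,3}\quad\longrightarrow\quad
\ytableaushort{134,24,4}\;.
\]
The three words \eqref{eq:H} are $S_1\cdot S_2S_1\cdot S_2$,
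$S_1\cdot S_2S_1\cdot S_2S_1$ and $S_1\cdot S_1\cdot S_3S_2S_1$. The first two
equal $S_1S_2S_1$, and the last equals $S_3S_1S_2S_1$.

\begin{proof}[Proof of Proposition~\ref{prop:string}]
It is enough to prove the following for every $T$.
\begin{enumerate}
\item[(a)] If $f_nT=0$, then $S_nH(T)=H(T)$.
\item[(b)] If $f_nT\neq0$, then either $H(f_nT)=H(T)$, or $\varphi_n(T)=1$ and
$H(f_nT)=S_nH(T)$.
\end{enumerate}
Indeed, (b) gives the first assertion and shows that $S_nH(T_k)$ is independent of
$k$, and (a) identifies this element with $H(T_m)$.

The operator $f_n$ affects only the factors $R_{n-1}$ and $R_n$ of $H(T)$, where
$R_0=1$, and $S_n$ commutes with $R_1,\dots,R_{n-2}$. So we may replace $H$ by
$R_{n-1}R_n$ in (a) and (b). Commuting distant generators, we have
\[
R_{n-1}R_n=C_n\cdots C_2C_1,\qquad C_j=S_{j-1}^{[y_j=0]}S_j^{[x_j=0]}.
\]
No $S_0$ occurs, because $y_1=1$. Call $j\leqslant n$ \emph{full} if $x_j=y_j=0$.
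The braid relation says that
\begin{equation}\label{eq:slide}
S_jC_j=C_jS_{j-1}\qquad\text{if $j$ is full.}
\end{equation}

Put $M=C_{p-1}\cdots C_1$. We claim that
\begin{equation}\label{eq:absorb}
S_{p-1}M=M\qquad\text{if }y_p=0.
\end{equation}
Let $k<p$ be the largest index that is not full; it exists because $y_1=1$. By
\eqref{eq:h}, $x_k=h_k-h_p\leqslant0$. So $x_k=0$, and $C_k=S_k$ since $k$ is not
full. By \eqref{eq:slide} the letter $S_{p-1}$ slides to the right through
$C_{p-1}\cdots C_{k+1}$ and becomes $S_k$, which $C_k$ absorbs. This proves
\eqref{eq:absorb}. The case $p=n+1$ is (a).

Now let $p\leqslant n$ and put $L=C_n\cdots C_{p+1}$. Since $h_p>h_{p+1}$ we have
$x_p>0$, so $C_p=S_{p-1}^{[y_p=0]}$. By \eqref{eq:absorb}, the product
$R_{n-1}R_n$ for $T$ is $LM$. By Lemma~\ref{lem:rule}, the product for $f_nT$ is
$LS_p^{[x_p=1]}M$. We may therefore assume that $x_p=1$.

Suppose that some index between $p+1$ and $n$ is not full, and let $k$ be the
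smallest. By \eqref{eq:h}, $1-y_k=h_p-h_k>0$. So $y_k=0$, and $C_k=S_{k-1}$ since
$k$ is not full. By \eqref{eq:slide} the letter $S_p$ slides to the left through
$C_{k-1}\cdots C_{p+1}$ and becomes $S_{k-1}$, which $C_k$ absorbs. Thus $LS_p=L$.
If there is no such index, the same slide gives $LS_p=S_nL$, and \eqref{eq:h}
gives $\varphi_n(T)=h_p=1$. This proves (b).
\end{proof}

\section{Proof of Theorem~\ref{thm:main}}\label{sec:proof}

We state the remaining argument for a general map, since it will be used again in
Section~\ref{sec:algo}.

\begin{lemma}\label{lem:criterion}
Let $\kappa:\B\to W$ be a map with $\kappa^{-1}(1)=\{v_\lambda\}$. Suppose that for
every $i$ and every $i$-root string $v_0,\dots,v_m$,
\begin{equation}\label{eq:kappa}
\kappa(v_1)=\dots=\kappa(v_m),\qquad
\kappa(v_0)=\min\bigl(\kappa(v_k),s_i\kappa(v_k)\bigr)
\quad(0\leqslant k\leqslant m).
\end{equation}
Then $\B(w)=\{v\mid\kappa(v)\leqslant w\}$ and
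$\ch\kappa^{-1}(w)=\partial_w^\circ\z^\lambda$ for all $w\in W$.
\end{lemma}

\begin{proof}
Both statements hold for $w=1$. Assume them for $w$, and let $s_iw>w$.

By \eqref{eq:kappa}, $\kappa$ takes its least value on an $i$-root string at the
head. So \eqref{eq:demazure} says that $v\in\B(s_iw)$ if and only if the head
$v_0$ of its string satisfies $\kappa(v_0)\leqslant w$. By \eqref{eq:kappa} and
\eqref{eq:lift}, this is equivalent to $\kappa(v)\leqslant s_iw$.

Next, $\kappa^{-1}(w)\sqcup\kappa^{-1}(s_iw)$ is the union of the $i$-root strings
whose heads satisfy $\kappa(v_0)=w$. Each of them meets $\kappa^{-1}(w)$ in its
head alone or in the whole string. In either case $\partial_i$ sends the character
of the intersection to the character of the string: use \eqref{eq:monomial} in the
first case and $s_i$-invariance in the second. Hence
\[\partial_i\ch\kappa^{-1}(w)=\ch\kappa^{-1}(w)+\ch\kappa^{-1}(s_iw),\]
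that is, $\ch\kappa^{-1}(s_iw)=\partial_i^\circ\partial_w^\circ\z^\lambda$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $\kappa(v)=w_0\omega(v)$. Since $\mathbf{i}$ is a reduced word for $w_0$, we
have $\kappa(v)=1$ exactly when every $b_{n,j}$ is circled. This means that all
$b_{n,j}$ vanish, or $v=v_\lambda$.

By Lemma~\ref{lem:omega}, $\kappa(v)=w_0\{H(v')\}$. If $v_0,\dots,v_m$ is an
$i$-root string, then $v_m',\dots,v_0'$ is an $n$-root string with $n=r-i$, by
\eqref{eq:schutz}. Also $w_0\max(u,s_nu)=\min(w_0u,s_iw_0u)$ for $u\in W$. So
Proposition~\ref{prop:string} and \eqref{eq:hecke} give \eqref{eq:kappa}.
Lemma~\ref{lem:criterion} now proves (i), together with
\begin{equation}\label{eq:character}
\ch\B^\circ(w)=\partial_w^\circ\z^\lambda.
\end{equation}

By Proposition~\ref{prop:states}, the state corresponding to $T$ lies in
$\mathfrak{S}_{\z,\lambda,\kappa(T')}$ and has weight $\z^{\rho+\wt(T')}$. With
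\eqref{eq:character} this proves (ii).

Part (iii) can be read from \eqref{eq:character}. If $w$ is not shortest in its
coset, it has a reduced word ending in some $s_j\in W_\lambda$. Then
$\partial_j^\circ\z^\lambda=0$, so $\B^\circ(w)$ is empty. Suppose that $w$ is
shortest. Let $I$ be the span of the monomials $\z^\mu$ with
$\|\mu\|<\|\lambda\|$ in the Euclidean norm. By convexity each $\partial_i^\circ$
preserves $I$, and \eqref{eq:monomial} gives
$\partial_i^\circ\z^\mu\equiv\z^{s_i\mu}\pmod I$ when $\mu\in W\lambda$ and
$\mu_i>\mu_{i+1}$. Apply a reduced word for $w$ to $\lambda$, one letter at a
time. When $s_i$ is applied to $\mu$ we have $\mu_i\geqslant\mu_{i+1}$, because
the word is reduced. Equality is impossible, since that letter could then be
omitted without changing $w\lambda$. Hence
$\partial_w^\circ\z^\lambda\equiv\z^{w\lambda}\pmod I$. So $\B^\circ(w)$ has
exactly one element with weight in $W\lambda$, and that weight is $w\lambda$.
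\end{proof}

\begin{remark}
We did not assume that \eqref{eq:demazure} is independent of the reduced word;
this follows from (i). By \eqref{eq:kappa}, $\B(w)$ meets each root string in the
empty set, the head or the whole string. The calculation in
Lemma~\ref{lem:criterion} then gives $\ch\B(w)=\partial_w\z^\lambda$ as well. So
in type~A the refined Demazure character formula of~\cite{LitYT,Kas} is a
consequence of the argument.
\end{remark}

\section{Demazure atoms in $\B_\infty$}\label{sec:binf}

The crystal $\B_\infty$ played no part above, but the results about it
in~\cite[Section~8]{BBBG} follow. For this we quote some facts
from~\cite{Kas}; see also~\cite[Chapters~12--14]{BS}. There are embeddings
$\psi_\lambda:\B_\lambda\to\B_\infty$ that commute with the $e_i$, whose images
cover $\B_\infty$, and such that $\psi_\lambda^{-1}(\B_\infty(w))=\B_\lambda(w)$.
Kashiwara's involution satisfies $\B_\infty(w)^\star=\B_\infty(w^{-1})$. Formula
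\eqref{eq:omega} defines $\omega$ on $\B_\infty$.

\begin{corollary}
We have $\B_\infty(w)=\{v\in\B_\infty\mid w_0\omega(v)\leqslant w\}$, so the
fibers of $w_0\omega$ are the crystal Demazure atoms of $\B_\infty$. Moreover
$\omega(v^\star)^{-1}=w_0\omega(v)w_0$.
\end{corollary}

\begin{proof}
The definition of $\omega$ involves only the $e_i$, so
$\omega\circ\psi_\lambda=\omega$, and the first statement follows from
Theorem~\ref{thm:main}~(i). Thus $w_0\omega(v)$ is the least $w$ with
$v\in\B_\infty(w)$. Inversion preserves the Bruhat order, so
$w_0\omega(v^\star)=(w_0\omega(v))^{-1}$.
\end{proof}

\section{Proof of the algorithms for keys}\label{sec:algo}

By Theorem~\ref{thm:main}, the right key of $T$ has weight $w_0\omega(T)\lambda$.
The first algorithm \eqref{eq:alg1} is Lemma~\ref{lem:omega}, so only
\eqref{eq:alg2} remains.

Let $T^\vee$ be the tableau whose pattern has the entries
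$\lambda_1-\lambda^{(n)}_{n+1-j}$. With $q=n+1-j$, its gap $g_{n,j}$ equals
$\lambda^{(n+1)}_q-\lambda^{(n)}_q$, the number of letters $n+1$ in row $q$ of
$T$. By \eqref{eq:h}, the number $h_j$ for $T^\vee$ counts the letters $n+1$ in
rows $\leqslant q$ of $T$, minus the letters $n$ in rows $<q$. These are the
scores of suffixes in the signature rule for $e_nT$. (The value $q=n+1$ can be
ignored, because every $n+1$ in row $n+1$ lies directly below an $n$.) So
Lemma~\ref{lem:rule} gives $f_n(T^\vee)=(e_nT)^\vee$.

Put $\kappa(T)=\{H(T^\vee)\}w_0$. Since $T\mapsto T^\vee$ reverses each $n$-root
string, Proposition~\ref{prop:string} and \eqref{eq:hecke} show that $\kappa$
satisfies \eqref{eq:kappa}. Also $\kappa(T)=1$ exactly when all gaps of $T^\vee$
vanish, that is, when $T=v_\lambda$. By Lemma~\ref{lem:criterion}, $\kappa(T)$ is
the least $w$ with $T\in\B(w)$, which is $w_0\omega(T)$. Therefore
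\[\omega(T)=w_0\{H(T^\vee)\}w_0.\]
Conjugation by $w_0$ replaces each $S_j$ in $H(T^\vee)$ by
$S_{r-j}=S_{r-n+q-1}$, and the result is \eqref{eq:alg2}.

\end{document}
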